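# Weakly K-analytic Banach spaces are $K_{\sigma\delta}$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every weakly K-analytic Banach space is a $K_{\sigma\delta}$ subset of the Stone–Čech compactification of its weak topology. This settles the topological form of Talagrand's $K_{\sigma\delta}$ problem positively, although its bidual form has a negative answer. We also prove that subspaces of weakly compactly generated spaces are $K_{\sigma\delta}$ in every compactification, and that this class of Banach spaces is determined by the weak topology. In the bidual, by contrast, we realize the exact complexity of an arbitrary set of reals. These results answer questions of Kalenda and Kovařík, of Kovařík, and of Avilés and Kalenda.

## 1. Introduction

Banach spaces are real and topological spaces are Tychonoff. Unless the norm is mentioned, a Banach space $X$ carries its weak topology and $X^{**}$ its weak\* topology.

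A space $Z$ is *K-analytic* if $Z=\bigcup_{\sigma\in\omega^\omega}\Phi(\sigma)$ for an upper semicontinuous compact-valued map $\Phi$. We abbreviate weakly K-analytic to WKA, and weakly compactly generated to WCG.

Let $\mathcal K_0(Z)$ be the family of compact subsets of $Z$. For $0<\alpha<\omega_1$, let $\mathcal K_\alpha(Z)$ consist of the countable unions (for odd $\alpha$) or countable intersections (for even $\alpha$) of sets from earlier classes. Limit ordinals are even. Thus $\mathcal K_2=K_{\sigma\delta}$.

Following Avilés [Av], a class $\mathcal C$ of separable metrizable spaces is *nice* if it is stable under closed subspaces, continuous images, countable products, and preimages by continuous maps between Polish spaces. A Banach space $X$ is *weakly $\mathcal C$-determined* if
$$X=\bigcup_{d\in D}\bigcap_{n\ge1}K_{d|n}$$
for some $D\subset\omega^\omega$ in $\mathcal C$ and compact sets $K_s\subset X^{**}$. Allowing arbitrary $D$ gives the *weakly countably determined* (WCD) spaces. Requiring $D$ to be analytic gives the WKA spaces.

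### Previous results

The classical hierarchy [T1, V] is
$$\text{subspace of a WCG space}\ \Rightarrow\ K_{\sigma\delta}\text{ in }X^{**}\ \Rightarrow\ \text{WKA}\ \Rightarrow\ \text{WCD}.$$
Talagrand [T1, T2] showed that the first and last implications are strict, and asked in 1979 about the middle one. Argyros, Arvanitakis and Mercourakis [AAM] showed that it is strict too. As reported in [Av], they also obtained a hierarchy of intermediate Borel classes. Avilés [Av] separated the weakly $\Sigma^1_{n+1}$-determined spaces from the weakly $\Sigma^1_n$-determined ones.

Being $K_{\sigma\delta}$ can depend on the compactification [T3]. A space is *absolutely $K_{\sigma\delta}$* if it is $K_{\sigma\delta}$ in every compactification. Kalenda and Kovařík [KK] proved that separable Banach spaces have this property. To my knowledge, the following questions have remained open.

1. Is every WKA space $K_{\sigma\delta}$ in some compactification? ([KK, §3.1]; [K1, Introduction].)
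2. Is every WCG space absolutely $K_{\sigma\delta}$? ([K1, Introduction].)
3. Can subspaces of WCG spaces be characterized by their weak topology? ([AK, §3].)
4. If $B_X$ is $K_{\sigma\delta}$ in $B_{X^{**}}$, is it absolutely $K_{\sigma\delta}$? ([K2, §2].)

### New results

We answer all four questions.

**Theorem A.** *A Banach space $X$ is WKA if and only if it is $K_{\sigma\delta}$ in $\beta(X,w)$. Likewise, for compact $K$, the space $C_p(K)$ is K-analytic if and only if it is $K_{\sigma\delta}$ in $\beta C_p(K)$.*

**Theorem B.** *Every closed subspace of a WCG space is absolutely $K_{\sigma\delta}$.*

Say that a topological space has *property (E)* if the following holds. Suppose every neighbourhood of a point $x$ contains all but countably many points of a set $T$. Then there are countable covers $\mathcal T_1,\mathcal T_2,\dots$ of $T$ such that each neighbourhood of $x$, for all sufficiently large $m$, contains all but finitely many points of each member of $\mathcal T_m$.

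**Theorem C.** *A Banach space is a subspace of a WCG space if and only if its weak topology is K-analytic and has property (E). In particular, this class is invariant under weak homeomorphisms.*

By Theorem A, all the Borel classes between $K_{\sigma\delta}$ and WKA collapse in the Stone–Čech compactification. For the bidual we replace the separation results of [AAM, Av] by an exact realization theorem.

**Theorem D.** *For every set $\emptyset\ne A\subsetneq2^\omega$ there is a WCD space $X_A=C(K_A)$ such that:*

1. *for every nice class $\mathcal C$, the space $X_A$ is weakly $\mathcal C$-determined if and only if $A\in\mathcal C$;*
2. *for every even $\alpha$ with $2\le\alpha<\omega_1$, we have $X_A\in\mathcal K_\alpha(X_A^{**})$ if and only if $A\in\mathbf\Pi^0_\alpha$.*

In particular, distinct nonempty nice classes define distinct classes of Banach spaces. To see this, embed a nonempty separable metrizable space $M$ as a proper subset of the Hilbert cube. Let $A$ be its preimage under a continuous surjection from $2^\omega$. Then $A$ and $M$ belong to the same nice classes.

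**Corollary E.** *There is a Banach space $Y$ which is $K_{\sigma\delta}$ in $Y^{**}$, but whose unit ball has a compactification $L$ with $B_Y\notin\bigcup_{\alpha<\omega_1}\mathcal K_\alpha(L)$.*

**Sources of ideas.** The last step of Theorem A is Frolík's method of complete sequences of covers [Fr]. The new ingredient is a relation that expands an entire norm-locally finite open cover to a point-finite weakly open family. Related expansions were studied by Dow, Junnila and Pelant [DJP]. Theorem B uses a separation argument from [KK] and a decomposition going back to Davies [Da]. Theorem D modifies the Reznichenko trees and the successively dense sets of [AAM, Av].

## 2. Results used without proof

Let $\Sigma(\Gamma)$ be the set of countably supported points of $\mathbb R^\Gamma$. A *resolution* of $X$ is a family $(P_\alpha)_{\alpha\le\kappa}$ of projections of norm at most one, where $\kappa$ is a limit ordinal, such that
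$$P_0=0,\qquad P_\kappa=I,\qquad P_\alpha P_\beta=P_{\min(\alpha,\beta)},$$
and $\alpha\mapsto P_\alpha x$ is norm continuous for every $x$.

**(F1)** WCD spaces are weakly Lindelöf, and their closed subspaces are WCD. Each WCD space has a linearly independent, linearly dense family $(e_\gamma)_{\gamma\in\Gamma}$ of unit vectors such that every $f\in X^*$ has countable *support* $\{\gamma:f(e_\gamma)\neq0\}$. See [V] and [HMVZ, Chapters 5–6].

**(F2)** A nonseparable WCD space has a resolution with $\operatorname{dens}P_\alpha X<\operatorname{dens}X$ for $\alpha<\kappa$. If $K$ is a nonmetrizable Corson compactum, then $C(K)$ has such a resolution with $P_\alpha f=f\circ r_\alpha$ for $\alpha>0$, where the $r_\alpha$ are retractions of $K$. If $C_p(K)$ is K-analytic, then $K$ is Corson. These results are due to Vašák and Gul'ko; see [DGZ, Chapter VI] and [Fab, Chapters 6–7].

**(F3)** Continuous images of Eberlein compacta are Eberlein. A Banach space $X$ is a subspace of a WCG space if and only if $(B_{X^*},w^*)$ is Eberlein. See [BRW] and [HMVZ, Chapter 6].

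**(F4)** (Farmaki [Far].) A compact set $K\subset\Sigma(\Gamma)$ is Eberlein if and only if, for each $\varepsilon>0$, there is a countable cover $(\Gamma_n)$ of $\Gamma$ such that $\{\gamma\in\Gamma_n:|x(\gamma)|>\varepsilon\}$ is finite for all $x\in K$ and all $n$.

**(F5)** If a weakly K-analytic subset of $C(K)$ separates the points of $K$, then $C(K)$ is WKA [T1]. If moreover $K\subset2^\Gamma$ is closed under taking subsets, then $C(K)$ is $K_{\sigma\delta}$ in its bidual ([AAM, Theorem 1.4]; see [Av, §3]). We use (F5) only for Corollary E.

## 3. Proof of Theorem A

Let $X$ be a Banach space and let $\tau=\sigma(X,F)$, where $F\subset X^*$ is a 1-norming subspace. Then the norm is $\tau$-lower semicontinuous. This setting includes the weak topology and the pointwise topology of $C(K)$, and it passes to closed subspaces.

**Definition.** A *domination* on $(X,\tau)$ is a binary relation $\prec$ such that:

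- **(D1)** for each $x$, the set $\{y:x\prec y\}$ is $\tau$-open;
- **(D2)** for each $y$, the set $\{x:x\prec y\}$ is totally bounded in norm;
- **(D3)** each $y$ lies in the norm closure of $\{x:x\prec y\}$.

**Lemma 1.** *If $X$ is separable, it has a domination.*

*Proof.* Let $(x_n)$ be norm dense and put $d_k(y)=\min_{j\le k}\|y-x_j\|$. Declare $x\prec y$ if $x=x_n$ for some $n$ such that
$$d_k(x_n)<2d_k(y)\quad\text{for all }k<n.$$
Each $d_k$ is $\tau$-lower semicontinuous, which gives (D1).

If $x\prec y$, then $d_k(x)\le2d_k(y)$ for every $k$. Since $d_k(y)\to0$, this gives (D2).

Given $y$ and $N$, let $n\le N$ be least with $\|y-x_n\|=d_N(y)$. For $k<n$ we have $\|y-x_n\|<d_k(y)$, hence $d_k(x_n)<2d_k(y)$. Thus $x_n\prec y$, which gives (D3). ∎

**Lemma 2.** *Let $(P_\alpha)_{\alpha\le\kappa}$ be a resolution of $X$ by $\tau$-continuous projections. If $P_\alpha X$ has a domination for each $\alpha<\kappa$, then so does $X$.*

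*Proof.* Put $\Delta_\alpha=P_{\alpha+1}-P_\alpha$. The space $\Delta_\alpha X$ has a domination: declare $u\prec_\alpha v$ if $u=\Delta_\alpha w$ for some $w$ dominated by $v$ in $P_{\alpha+1}X$.

For $\alpha\le\beta\le\kappa$, define the $\tau$-lower semicontinuous function
$$o_{\alpha,\beta}(y)=\sup\{\|(P_\eta-P_\xi)y\|:\alpha\le\xi\le\eta\le\beta\}.$$
Declare $x\prec y$ if there is a finite set $S\subset\kappa$ such that $x=\sum_{\alpha\in S}\Delta_\alpha x$ and
$$\Delta_\alpha x\prec_\alpha\Delta_\alpha y\qquad(\alpha\in S),\tag{1}$$
$$\|(P_{\beta+1}-P_\alpha)x\|<3\,o_{\alpha,\beta+1}(y)\qquad(\alpha\le\beta\text{ in }S).\tag{2}$$

*(D1).* For fixed $x$ and $S$, these are finitely many open conditions on $y$.

*(D2).* Fix $y$ and let $D=\{x:x\prec y\}$. For $x\in D$ and $\xi<\eta\le\kappa$ we have
$$\|(P_\eta-P_\xi)x\|\le3\,o_{\xi,\eta}(y).\tag{3}$$
Indeed, the left side vanishes if $S\cap[\xi,\eta)$ is empty. Otherwise apply (2) to the least and greatest elements of this set.

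We show by induction on $\eta\le\kappa$ that $P_\eta D$ is totally bounded. The successor step follows from
$$\Delta_\alpha D\subset\{0\}\cup\{u:u\prec_\alpha\Delta_\alpha y\}.$$
If $\eta$ is a limit, then $o_{\xi,\eta}(y)\to0$ as $\xi\uparrow\eta$. By (3), $P_\eta D$ is then uniformly approximated by the totally bounded sets $P_\xi D$. The case $\eta=\kappa$ gives (D2).

*(D3).* Fix $y$ and $\varepsilon>0$. Put $\alpha_0=\kappa$ and $\delta_1=\varepsilon/2$. Given $\alpha_{j-1}$ and $\delta_j>0$, let $\beta_j\le\alpha_{j-1}$ be least such that
$$g_j=(P_{\alpha_{j-1}}-P_{\beta_j})y\quad\text{satisfies}\quad\|g_j\|<\delta_j.$$
By continuity, $\beta_j$ is zero or a successor. If it is zero, stop. Otherwise write $\beta_j=\alpha_j+1$. Minimality gives $\Delta_{\alpha_j}y\ne0$, and we put
$$\delta_{j+1}=\tfrac12\min\{\delta_j,\|\Delta_{\alpha_j}y\|\}.$$

The ordinals $\alpha_j$ decrease, so the process stops with a finite set $S=\{\alpha_1>\dots>\alpha_r\}$. Put $x^0=\sum_{\alpha\in S}\Delta_\alpha y$. Then $y-x^0=g_1+\dots+g_{r+1}$, so $\|y-x^0\|<\varepsilon$. For $1\le i\le k\le r$,
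$$\|(P_{\alpha_i+1}-P_{\alpha_k})(y-x^0)\|=\Big\|\sum_{j=i+1}^kg_j\Big\|\le2\delta_{i+1}\le\|\Delta_{\alpha_i}y\|\le o_{\alpha_k,\alpha_i+1}(y).$$
Hence
$$\|(P_{\alpha_i+1}-P_{\alpha_k})x^0\|\le2\,o_{\alpha_k,\alpha_i+1}(y),$$
and the right side is positive. So $x^0$ satisfies the finitely many strict inequalities (2).

Replace each summand $\Delta_\alpha y$ of $x^0$ by a sufficiently close vector $u_\alpha\prec_\alpha\Delta_\alpha y$. The resulting vector $x$ satisfies (1), (2) and $\|x-y\|<\varepsilon$. ∎

**Proposition 3.** *Every WCD space with its weak topology has a domination. So does $C(K)$ with the pointwise topology, for every Corson compactum $K$.*

*Proof.* Use induction on the density, Lemmas 1 and 2, and (F2). In the second case the projections are pointwise continuous. For $\alpha>0$, restriction identifies $P_\alpha C(K)$ with $C(r_\alpha K)$, both isometrically and for the pointwise topologies, and $r_\alpha K$ is Corson. ∎

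Every $K_{\sigma\delta}$ set is K-analytic. Theorem A therefore follows from Proposition 3, (F2), and the next statement.

**Proposition 4.** *If $(X,\tau)$ is K-analytic and has a domination, then it is $K_{\sigma\delta}$ in $\beta(X,\tau)$.*

*Proof.* Let $\Phi$ witness K-analyticity. Choose any function $g:X\to\omega^\omega$ with $x\in\Phi(g(x))$ for all $x$.

For each $k$, take a cover $\mathcal V_k$ of $X$ by nonempty norm-open sets of diameter at most $2^{-k}$ which is locally finite in norm. Choose $x_V\in V$ for each member $V$. Put
$$\mathcal V_k(y)=\{V\in\mathcal V_k: x\prec y\text{ for some }x\in V\}.$$
This set is finite by (D2), since a compact set meets only finitely many members of a locally finite family. By (D3), it contains every $V\in\mathcal V_k$ with $y\in V$. By (D1), each set $\{y:V\in\mathcal V_k(y)\}$ is $\tau$-open. Consequently
$$\varphi_{k,n}(y)=\max\{g(x_V)(n):V\in\mathcal V_k(y)\}$$
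is a finite, $\tau$-lower semicontinuous function. We claim that
$$X=\bigcap_{k,n}\bigcup_m\overline{\{\varphi_{k,n}\le m\}},$$
with closures taken in $\beta(X,\tau)$.

Clearly $X$ is contained in the right side. Let $p$ belong to the right side, and choose $m_{k,n}$ such that $p$ is in the closure of $E_{k,n}=\{\varphi_{k,n}\le m_{k,n}\}$. The space $(X,\tau)$ is Lindelöf, hence normal. So closure in $\beta(X,\tau)$ commutes with finite intersections of closed sets. There is therefore an ultrafilter $\mathcal U$ on the set $X$ which converges to $p$ and contains every $E_{k,n}$.

For each $y$ and $k$, choose $V\in\mathcal V_k$ containing $y$ and put $q_k(y)=x_V$. Then
$$\|q_k(y)-y\|\le2^{-k},\qquad g(q_k(y))(n)\le\varphi_{k,n}(y).$$
Thus $g(q_k(y))$ converges along $\mathcal U$ to some $\sigma_k\in\omega^\omega$. By upper semicontinuity, the ultrafilter $q_k(\mathcal U)$ contains every neighbourhood of the compact set $\Phi(\sigma_k)$. So it $\tau$-converges to a point $x_k\in X$.

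Lower semicontinuity of the norm gives $\|x_k-x_l\|\le2^{-k}+2^{-l}$. Hence $x_k$ converges in norm to some $x\in X$, and $\|x-x_k\|\le2^{-k}$. For every $f\in F$ and every $k$,
$$\lim_{y\to\mathcal U}|f(y-x)|\le2^{1-k}\|f\|.$$
So $\mathcal U$ converges to $x$, and $p=x\in X$. ∎

## 4. Proof of Theorem B

We first record a standard fact.

**Lemma 5.** *Let $T$ be closed in a normal space $Z$, and let $cT$ be a compactification of $T$. Then $Z$ has a compactification in which the closure of $T$ is $cT$.*

*Proof.* The closure of $T$ in $\beta Z$ is $\beta T$. Collapse the fibres of the canonical map $\beta T\to cT$. This is a closed equivalence relation on $\beta Z$, so the quotient is compact Hausdorff. The canonical map sends remainder to remainder, so the classes of points of $Z$ are singletons. Hence $Z$ embeds in the quotient. ∎

By Lemma 5, closed subsets of absolutely $K_{\sigma\delta}$ spaces are absolutely $K_{\sigma\delta}$. So we may assume that $X$ is generated by an absolutely convex weakly compact set $W$. Fix a compactification $L$ of $X$, and a family $(e_\gamma)_{\gamma\in\Gamma}$ as in (F1).

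### Step 1: projections adapted to $L$

The Lindelöf property has two consequences.

**(a)** For disjoint closed sets $C,C'\subset X$, there is a nonnegative $h\in C(L)$ which is positive on $X$ and zero on $\overline C\cap\overline{C'}$. Indeed, cover $X$ by countably many cozero sets of $L$ missing this compact set, and take a weighted sum of the corresponding functions.

**(b)** For each $h\in C(L)$, there are countably many functionals whose values at $x\in X$ determine $h(x)$. Indeed, for each $n$, cover $X$ by countably many basic weakly open sets on which $h$ oscillates by less than $1/n$.

Write $\operatorname{Fin}(J)$ for the family of nonempty finite subsets of $J$. For each $s\in\operatorname{Fin}(\Gamma)$ choose:

- a countable set $F_s\subset B_{X^*}$ which is 1-norming for $\operatorname{span}\{e_\gamma:\gamma\in s\}$;
- a countable set $H_s\subset C(L)$ consisting of one function as in (a) for each pair $\{f\le r\}$, $\{f\ge r'\}$, where $f\in F_s$ and $r<r'$ are rational;
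- a countable set $c(s)\subset\Gamma$ containing the supports of all $f\in F_s$, and of the functionals given by (b) for all $h\in H_s$.

Call $J\subset\Gamma$ *saturated* if $c(s)\subset J$ for every $s\in\operatorname{Fin}(J)$. Unions of chains of saturated sets are saturated. Every infinite set lies in a saturated set of the same cardinality.

For saturated $J$, put
$$F(J)=\bigcup_{s\in\operatorname{Fin}(J)}F_s,\qquad H(J)=\bigcup_{s\in\operatorname{Fin}(J)}H_s.$$
The functionals in $F(J)$ norm $\operatorname{span}\{e_\gamma:\gamma\in J\}$ and annihilate the remaining $e_\gamma$. So the coordinate projection onto $J$ extends to a projection $P_J$ on $X$ of norm at most one. Moreover $f\circ P_J=f$ for $f\in F(J)$, and $h\circ P_J=h$ on $X$ for $h\in H(J)$.

### Step 2: a Davies decomposition

There are a well-ordered family $(J_i)$ of countable saturated sets, and finite families $\mathcal N_i$ of saturated sets, such that
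$$\operatorname{Fin}(\Gamma)=\bigcup_i\operatorname{Fin}(J_i),\qquad\bigcup_{j<i}\operatorname{Fin}(J_j)=\bigcup_{N\in\mathcal N_i}\operatorname{Fin}(N).\tag{4}$$

We prove this for every saturated set $J$ in place of $\Gamma$, by induction on $|J|$. The countable case is trivial. Otherwise write $J$ as a continuous increasing union of saturated sets $N_\alpha$ of smaller cardinality, with $N_0=\emptyset$. Concatenate the families obtained for the sets $N_{\alpha+1}$. The blocks before the $\alpha$-th account for exactly $\operatorname{Fin}(N_\alpha)$. So it suffices to add $N_\alpha$ to each $\mathcal N_i$ in the $\alpha$-th block.

Put
$$Q_i=2^{-|\mathcal N_i|}P_{J_i}\prod_{N\in\mathcal N_i}(I-P_N).$$
Then $\|Q_i\|\le1$, and $Q_ie_\gamma\ne0$ only for the first $i$ with $\gamma\in J_i$. By density, $\{i:\|Q_iy\|>\delta\}$ is finite for every $y\in X$ and $\delta>0$.

### Step 3: the $K_{\sigma\delta}$ set

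Enumerate $H(J_i)\cup\{1\}$ as $\{h_{i,j}:j\in\omega\}$. Define finite functions on $X$ by
$$\psi_k(y)=\min\{m\in\omega:y\in mW+2^{-k}B_X\},$$
$$\varphi_{k,j}(y)=\max\{1/h_{i,j}(y):\|Q_iy\|>2^{-k}\},$$
where the maximum is over $i$ and $\max\emptyset=0$. List all these functions as $\theta_0,\theta_1,\dots$, with $\theta_0=\psi_0$. We claim that
$$X=\bigcap_n\bigcup_m\overline{\{y\in X:\theta_0(y),\dots,\theta_n(y)\le m\}}^{\,L}.$$

Let $p$ belong to the right side. For each $n$, choose an ultrafilter $\mathcal U_n$ on $X$ which converges to $p$ and contains a set on which $\theta_0,\dots,\theta_n$ are bounded. This set is norm bounded because of $\psi_0$. So $\mathcal U_n$ has a weak\* limit $z_n\in X^{**}$. The bounds on the functions $\psi_k$ give points $x_n\in X$ with
$$\varepsilon_n:=\|z_n-x_n\|\to0.$$

Call a saturated set $J$ *good* if $h(p)>0$ for all $h\in H(J)$.

**Claim.** *$J$ is good if and only if $P_J^{**}z_n$ converges in norm to a point of $X$.*

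Suppose $J$ is good and $f\in F(J)$. If $z_n(f)<r<r'<z_m(f)$ with $r,r'$ rational, then $p$ lies in the closures of both $\{f\le r\}$ and $\{f\ge r'\}$. This contradicts goodness. Thus $z_n(f)$ does not depend on $n$, and
$$\|P_J(x_n-x_m)\|=\sup_{f\in F(J)}|f(x_n-x_m)|\le\varepsilon_n+\varepsilon_m.$$
So $P_Jx_n$ converges in norm in $X$, and $P_J^{**}z_n$ has the same limit.

Conversely, suppose $P_J^{**}z_n\to x\in X$, and let $h\in H(J)$. Choose a weak\* open set $O\ni x$ such that $h>h(x)/2$ on $O\cap X$. For large $n$ we have $\{y:P_Jy\in O\}\in\mathcal U_n$. Since $h(y)=h(P_Jy)$, it follows that $h(p)\ge h(x)/2>0$. This proves the claim.

We now show by induction on $i$ that $J_i$ is good. By (4) and the induction hypothesis, every $N\in\mathcal N_i$ is good. There are two cases.

*Case 1: $\|Q_i^{**}z_n\|\to0$.* Expanding the definition of $Q_i$ gives
$$P_{J_i}=2^{|\mathcal N_i|}Q_i+\sum_{N\in\mathcal N_i}T_NP_N$$
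for some bounded operators $T_N$ on $X$. By the claim applied to each $N$, the sequence $P_{J_i}^{**}z_n$ converges in norm to a point of $X$. So $J_i$ is good.

*Case 2: for some $k$, $\|Q_i^{**}z_n\|>2^{-k}$ for infinitely many $n$.* Given $j$, choose such an $n$ for which $\varphi_{k,j}$ occurs among $\theta_0,\dots,\theta_n$. By weak\* lower semicontinuity of the norm,
$$\{y:\|Q_iy\|>2^{-k}\}\in\mathcal U_n.$$
Hence $1/h_{i,j}$ is bounded on a member of $\mathcal U_n$, and $h_{i,j}(p)>0$. Again $J_i$ is good.

By (4), $\Gamma$ is good. So $z_n$ converges in norm to some $x\in X$. The trace on $X$ of any closed neighbourhood of $x$ in $L$ belongs to $\mathcal U_n$ for large $n$, so that neighbourhood contains $p$. Therefore $p=x\in X$. ∎

## 5. Proof of Theorem C

Suppose $X$ is a subspace of a WCG space. Then $X$ is WKA. Let $x$ and $T$ be as in property (E), and translate so that $x=0$.

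Each $f\in X^*$ vanishes at all but countably many points of $T$. So restriction to $T$ maps $B_{X^*}$ continuously onto a compact subset of $\Sigma(T)$, which is Eberlein by (F3). Let $\mathcal T_m$ be the cover of $T$ given by (F4) for $\varepsilon=1/m$.

Every neighbourhood of $0$ contains a set $\{|f_1|,\dots,|f_r|\le\delta\}$ with $f_i\in B_{X^*}$ and $\delta>0$. For $m\ge1/\delta$, this set contains all but finitely many points of each member of $\mathcal T_m$. Thus (E) holds.

Conversely, suppose $X$ is WKA and has (E), but is not a subspace of a WCG space. Take $(e_\gamma)$ as in (F1). The map $f\mapsto(f(e_\gamma))_\gamma$ embeds $B_{X^*}$ in $\Sigma(\Gamma)$. By (F3) and (F4), there is $\varepsilon>0$ with the following property: for every countable cover of $\Gamma$, some $f\in B_{X^*}$ satisfies $|f(e_\gamma)|>\varepsilon$ for infinitely many $\gamma$ in a single member of the cover.

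Apply (E) to the point $0$ and the set $T=\{me_\gamma:m\ge1,\ \gamma\in\Gamma\}$, obtaining covers $\mathcal T_m$. For each $m$, the sets $\{\gamma:me_\gamma\in E\}$ with $E\in\mathcal T_m$ cover $\Gamma$. So there are an infinite set $S_m\subset\Gamma$ and $f_m\in B_{X^*}$ such that:

- $\{me_\gamma:\gamma\in S_m\}$ lies in one member of $\mathcal T_m$;
- $|f_m(e_\gamma)|>\varepsilon$ for all $\gamma\in S_m$.

Let $z_m\in X^{**}$ be the limit of $me_\gamma$ along a free ultrafilter on $S_m$. Then $\|z_m\|\ge m\varepsilon$. But for each $f\in X^*$, property (E) applied to the neighbourhood $\{|f|<1\}$ gives $|z_m(f)|\le1$ for all large $m$. This contradicts the uniform boundedness principle. ∎

## 6. Proof of Theorem D

Fix $\emptyset\ne A\subsetneq2^\omega$ and put $B=2^\omega\setminus A$.

### The space

We define *nodes* by recursion on their *stage* $\xi<\omega_1$. A node will be a pair $t=(\xi,R(t))$, where $R(t)$ is a set of finite paths. A *finite path* is a tuple $(a;t_1,\dots,t_n)$, with *label* $a\in B$ and length $n\ge0$, such that
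$$(a;t_1,\dots,t_{j-1})\in R(t_j)\qquad(1\le j\le n).$$
The nodes of stage $\xi$ are all pairs $(\xi,R)$ such that:

- $R$ is a countable set of finite paths whose nodes have stage less than $\xi$;
- distinct members of $R$ have distinct labels and no common node;
- either $R$ is finite, or its labels form a sequence converging to a point of $A$.

Let $\Gamma$ be the set of all nodes. For $t\in\Gamma$, let $c(t)\in A$ be the limit in the last condition, or any point of $A$ if $R(t)$ is finite. Infinite paths are defined by the same requirement on all their initial segments.

Stages strictly increase along a path. A nonempty finite path is determined by its label and its last node. Paths with different labels share at most one node: if they shared $s$ and a later node $t$, then two members of $R(t)$ would share $s$. It follows that distinct infinite paths share only finitely many nodes. It also follows that we may identify each path of length at least two with its set of nodes.

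Let $K=K_A\subset2^\Gamma$ consist of the empty set, the singletons, and all finite or infinite paths of length at least two.

This set is closed. Indeed, suppose $S\in\overline K$ contains two distinct nodes. All members of $K$ containing both are paths with one fixed label $a$. Approximating $S$ by these paths shows that, for every $t\in S$, there is a path with label $a$ ending at $t$ and contained in $S$. It also shows that any two of these finite paths are comparable. Their union $S$ is therefore a path.

Put $X=X_A=C(K)$ and $e_t(S)=1_S(t)$. For a finite path $p$ of length at least two, let $e_p=\prod_{t\in p}e_t$. This is the indicator of the set of paths extending $p$. Every nonzero product of two or more distinct functions $e_t$ has this form. By the Stone–Weierstrass theorem, the functions $1$, $e_t$ and $e_p$ span a dense subspace of $X$.

For an infinite path $b$, define $z_b\in X^{**}$ by $z_b(\mu)=\mu(\{b\})$. As $t$ runs along $b$, the functions $e_t$ converge pointwise to $1_{\{b\}}$. By dominated convergence, $e_t\to z_b$ in $X^{**}$.

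Using a fixed free ultrafilter on $\omega$, define
$$j_b(z)=\lim_nz(\delta_b-\delta_{b|n})\qquad(z\in X^{**}).$$
This functional has norm at most $2$ and vanishes on $X$. Since $j_b(z_b)=1$, we have $z_b\notin X$.

### Lower bounds

**Lemma 6.** *For every sequence of closed sets $C_n\subset X^{**}$ there are open sets $G_n\subset2^\omega$ such that:*

1. *for each $c\in A$, some node $t$ satisfies $\{n:e_t\in C_n\}\subset\{n:c\in G_n\}$;*
2. *for each $a\in B$, some infinite path $b$ satisfies $\{n:a\in G_n\}\subset\{n:z_b\in C_n\}$.*

*Proof.* Call $a\in B$ *$n$-rich* if there is $\xi<\omega_1$ with the following property: every nonempty finite path with label $a$, whose first node has stage above $\xi$, can be extended by one node $t$ with $e_t\in C_n$. Put
$$G_n=2^\omega\setminus\overline{\{a\in B:a\text{ is not }n\text{-rich}\}}.$$

(1) Let $N=\{n:c\notin G_n\}$. Since $c\notin B$, we can choose distinct points $a_n\in B$, for $n\in N$, such that $a_n$ is not $n$-rich and is within $2^{-n}$ of $c$.

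Recursively choose finite paths $p_n$ with label $a_n$ that have no one-node extension $t$ with $e_t\in C_n$. Take the first node of $p_n$ above all stages used in the earlier paths, so that the paths are disjoint. For large $\xi$, the pair $t=(\xi,\{p_n:n\in N\})$ is a node. It extends every $p_n$, so $e_t\notin C_n$ for all $n\in N$.

(2) The point $a$ is $n$-rich whenever $a\in G_n$. Every finite path $p$, including an empty one, can be extended by the node $(\xi,\{p\})$ for all large $\xi$. So we can start a path with label $a$ above all the countably many ordinals witnessing richness. Extend it indefinitely so that, for each $n$ with $a\in G_n$, infinitely many of its nodes satisfy $e_t\in C_n$. The resulting path $b$ has $z_b\in C_n$ for all these $n$. ∎

Lemma 6 gives the following transfer principle.

> **(∗)** Suppose $E\subset X^{**}$ is obtained from countably many closed sets $C_n$ by unions and intersections of any cardinality. Suppose $E$ contains every $e_t$ and no $z_b$. Then the same expression, applied to the open sets $G_n$, defines $A$.

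Indeed, membership in such an expression is a monotone function of the set of indices $n$ for which the point belongs to the $n$-th set.

Write $\Lambda_\alpha=\mathbf\Sigma^0_\alpha$ for odd $\alpha$, and $\Lambda_\alpha=\mathbf\Pi^0_\alpha$ for even $\alpha\ge2$. By induction, substituting open sets into a $\mathcal K_\alpha$ expression gives a $\Lambda_\alpha$ set. Therefore, for $\alpha\ge1$,
$$\text{if some }E\in\mathcal K_\alpha(X^{**})\text{ contains every }e_t\text{ and no }z_b,\text{ then }A\in\Lambda_\alpha.\tag{5}$$
Taking $E=X$ proves the forward implication of Theorem D(2).

Next suppose $X=\bigcup_{d\in D}\bigcap_{n\ge1}K_{d|n}$ with $D\in\mathcal C$. By (∗), $A=\bigcup_{d\in D}\bigcap_{n\ge1}G_{d|n}$ for some open sets $G_s$. The set
$$P=\{(d,c)\in\omega^\omega\times2^\omega:c\in G_{d|n}\text{ for all }n\ge1\}$$
is $G_\delta$, hence Polish. The preimage of $D$ under the first projection $P\to\omega^\omega$ belongs to $\mathcal C$. The second projection maps this preimage onto $A$. So $A\in\mathcal C$, which proves the forward implication of Theorem D(1).

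### Upper bounds

For $l\ge1$, let $W_l$ consist of the function $1$ and the functions $e_p$ with $p$ of length between $2$ and $l$. Each member of $K$ extends only finitely many such paths. So every sequence of distinct functions $e_p\in W_l$ is weakly null, and $W_l$ is relatively weakly compact.

For clopen $V\subset2^\omega$, put
$$\Gamma_{V,l}=\{t\in\Gamma:\text{every path in }R(t)\text{ with label outside }V\text{ has length at most }l\}.$$
Let $C_{V,l}\subset X^{**}$ be the weak\* closed absolutely convex hull of
$$l\,\big(W_l\cup\{e_t:t\in\Gamma_{V,l}\}\big).$$
These compact sets increase with $V$ and with $l$. Put
$$H_\varepsilon(V)=\bigcup_l\,(C_{V,l}+\varepsilon B_{X^{**}}).$$

**Lemma 7.** *Let $\varepsilon>0$.*

1. *For each $x\in X$ there is a finite set $F\subset A$ such that $x\in H_\varepsilon(V)$ for every clopen $V\supset F$.*
2. *If $z\in X^{**}$ and $\operatorname{dist}(z,X)>5\varepsilon$, there is $a\in B$ such that $z\in H_\varepsilon(V)$ implies $a\in V$.*

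*Proof.* (1) Approximate $x$ within $\varepsilon$ by a finite linear combination of the functions $1$, $e_t$ and $e_p$. Let $F$ consist of the points $c(t)$ for the functions $e_t$ used. If $c(t)\in V$, then only finitely many paths in $R(t)$ have label outside $V$. Hence $t\in\Gamma_{V,l}$ for all large $l$. So the linear combination lies in $C_{V,l}$ for large $l$.

(2) If $z\notin H_\varepsilon(2^\omega)$, any $a\in B$ works. Otherwise choose $z'$ in some $C_{2^\omega,l}$ with $\|z-z'\|\le\varepsilon$.

Let $U:\ell_1(\Gamma)\to X$ send the unit vectors to the functions $e_t$. By Krein's theorem, the closed absolutely convex hull of $W_l$ is weakly compact. Hence
$$z'=x+U^{**}\nu\qquad\text{for some }x\in X,\ \nu\in\ell_\infty(\Gamma)^*.$$
Absorbing the $\ell_1$ part of $\nu$ into $x$, we may assume that $\nu$ vanishes on $c_0(\Gamma)$.

Every sequence of distinct nodes has a subsequence which either lies in one infinite path $b$, or meets every member of $K$ in a finite set. Along this subsequence, $e_t$ converges pointwise to $1_{\{b\}}$ or to $0$. Thus, if a measure $\mu$ has no atom at an infinite path, then $U^*\mu=(\mu(e_t))_t$ belongs to $c_0(\Gamma)$. For an arbitrary measure $\mu$, it follows that
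$$(U^{**}\nu)(\mu)=\sum_b\mu(\{b\})\,\nu(1_b),$$
where $b$ ranges over the infinite paths and $1_b\in\ell_\infty(\Gamma)$ is the indicator of the set of nodes of $b$. In particular $j_b(z')=\nu(1_b)$, and
$$4\varepsilon<\operatorname{dist}(z',X)\le\|U^{**}\nu\|\le\sup_b|j_b(z')|.$$
So some infinite path $b$ satisfies $|j_b(z)|>2\varepsilon$. Let $a$ be its label.

Suppose $a\notin V$. For any $l$ and any $n>l$, the measure $\delta_b-\delta_{b|n}$ annihilates $W_l$. It also annihilates $e_t$ for $t\in\Gamma_{V,l}$, because no node of $b$ beyond the $n$-th belongs to $\Gamma_{V,l}$. Thus $j_b$ vanishes on every $C_{V,l}$. Hence $|j_b|\le2\varepsilon$ on $H_\varepsilon(V)$, and $z\notin H_\varepsilon(V)$. ∎

*The reverse implication of D(2).* For open $G\subset2^\omega$, let $H_\varepsilon(G)$ be the union of the sets $H_\varepsilon(V)$ over all clopen $V\subset G$. It belongs to $\mathcal K_1(X^{**})$.

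For $\alpha\ge2$, every $E\in\Lambda_\alpha$ is a countable intersection (if $\alpha$ is even) or an increasing countable union (if $\alpha$ is odd) of sets from earlier classes $\Lambda_\beta$. Fix such representations recursively, and define $H_\varepsilon(E)\in\mathcal K_\alpha(X^{**})$ by the corresponding intersections and unions.

With $x,F$ and $z,a$ as in Lemma 7, induction gives
$$F\subset E\ \Rightarrow\ x\in H_\varepsilon(E),\qquad z\in H_\varepsilon(E)\ \Rightarrow\ a\in E.$$
The first implication passes through the unions because they are increasing and $F$ is finite.

If $A\in\mathbf\Pi^0_\alpha$ with $\alpha$ even, it follows that
$$X=\bigcap_{k\ge1}H_{1/k}(A)\in\mathcal K_\alpha(X^{**}).$$

*The reverse implication of D(1).* Let $A\in\mathcal C$. Enumerate all pairs consisting of a positive integer and a clopen set as $(k_n,V_n)_{n\in\omega}$, with $V_0=2^\omega$. Let $D$ be the set of $d\in\omega^\omega$ such that, for each $k\ge1$, there is a finite set $F\subset A$ with
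$$d(n)\ge1\quad\text{whenever }k_n=k\text{ and }F\subset V_n.$$
Coding finite sets by initial segments of sequences shows that $D$ is a projection of a closed subset of $\omega^\omega\times(\omega\times A^\omega)^\omega$. The class $\mathcal C$ contains every Polish space, as a preimage of $A$ under a constant map. Hence $D\in\mathcal C$.

Every $d\in D$ has $d(0)\ge1$. For finite sequences $s$ with $s(0)\ge1$, put
$$K_s=\bigcap\{C_{V_n,s(n)}+k_n^{-1}B_{X^{**}}:n<|s|,\ s(n)\ge1\},$$
and let $K_s=\emptyset$ otherwise. Lemma 7(1) gives $X\subset\bigcup_{d\in D}\bigcap_{n\ge1}K_{d|n}$.

Suppose that $z\notin X$ belongs to $\bigcap_{n\ge1}K_{d|n}$ for some $d\in D$. Choose $k$ with $\operatorname{dist}(z,X)>5/k$. Take $a\in B$ from Lemma 7(2) for $\varepsilon=1/k$, and take $F\subset A$ from the definition of $D$ for this $k$. Some clopen set $V\supset F$ misses $a$. Then $z\in H_{1/k}(V)$, which contradicts the choice of $a$.

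So $X$ is weakly $\mathcal C$-determined. Taking for $\mathcal C$ the class of all separable metrizable spaces shows that $X_A$ is always WCD. This completes the proof of Theorem D. ∎

## 7. Proof of Corollary E

Take $A$ analytic and not Borel. Then $X=C(K_A)$ is WKA by Theorem D. Let $K'\subset2^\Gamma$ be the compact family of all subsets of members of $K_A$. Put $Y=C(K')$, and let $u_t\in Y$ be the coordinate functions. Consider
$$T=\{0\}\cup\{e_t:t\in\Gamma\}\subset X,\qquad T'=\{0\}\cup\{u_t:t\in\Gamma\}\subset Y.$$

Evaluation at singletons isolates the nonzero points of these sets. A weak accumulation point of either set vanishes on the finite members of the underlying compactum. These members are dense, so the accumulation point is zero. Hence $T$ and $T'$ are weakly closed.

Restriction to $K_A$ maps $T'$ continuously and bijectively onto $T$. To see that the inverse is continuous, let $\mu$ be a measure on $K'$. Lift $|\mu|$ to a positive measure on the compact set
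$$\{(S',S)\in K'\times K_A:S'\subset S\},$$
and let $\lambda$ be its second marginal. Then $|\mu(u_t)|\le\lambda(e_t)$ for every $t$. This proves continuity of the inverse at $0$, so $T'$ is homeomorphic to $T$.

Thus $T'$ is K-analytic, and it separates the points of $K'$. By (F5), $Y$ is $K_{\sigma\delta}$ in $Y^{**}$.

By Lemma 5, $B_Y$ has a compactification $L$ in which the closure of $T'$ is a copy of the closure of $T$ in $X^{**}$. If $B_Y\in\mathcal K_\alpha(L)$ for some $\alpha\ge1$, then intersecting with this closure gives $T\in\mathcal K_\alpha(X^{**})$. By (5), $A$ would be Borel, a contradiction. ∎
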